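\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\title{A short proof that every nonnegative number\\ is the Diophantine exponent of a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be any nonzero linear form in $d$ variables, and let $w$ be its Diophantine exponent. We show that $L$, together with almost any $d-1$ further linear forms, defines a lattice of Diophantine exponent exactly $(w-d+1)/d$. The proof uses only the spacing of the values of $L$ and the local integrability of $|t|^{-s}$ for $s<1$. This gives a short, self-contained proof that lattice exponents in $\R^d$ take every value in $[0,+\infty]$. That result is due to German for values at least $3-d/(d-1)^2$, and to Moshchevitin in general.
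\end{abstract}

\section{Introduction}

Throughout, $d\ge2$, $|\cdot|$ is the sup-norm, and linear forms have real coefficients and $d$ variables. The \emph{Diophantine exponent} of a full-rank lattice $\Lambda\subset\R^d$ is
\[
\omega(\Lambda)=\sup\bigl\{\gamma\in\R:\ |x_1\cdots x_d|^{1/d}\le|x|^{-\gamma}
\text{ for infinitely many }x\in\Lambda\setminus\{0\}\bigr\}.
\]
It does not change if we use another norm or rescale $\Lambda$, and it is nonnegative by Minkowski's convex body theorem. Let $\Omega_d$ be the set of its values on lattices of covolume~$1$.

\paragraph{Known results.}
Continued fractions give $\Omega_2=[0,+\infty]$. By a theorem of Skriganov \cite{Sk}, almost every lattice has exponent $0$. For $d\ge3$, German \cite{G17} obtained finitely many positive finite values from the subspace theorem. He then proved, as the main theorem of \cite{G20}, that
\begin{equation}\label{eq:german}
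\Bigl[\,3-\frac{d}{(d-1)^2},\,+\infty\Bigr]\subset\Omega_d\qquad(d\ge3).
\end{equation}
Moshchevitin \cite{M} recently determined the whole spectrum, and German \cite{G26} gave a second proof based on the same ideas.

\begin{theorem}[Moshchevitin]\label{t:spectrum}
For every $d\ge2$ we have $\Omega_d=[0,+\infty]$. In particular, \eqref{eq:german} holds.
\end{theorem}

\paragraph{What is new.}
We give a much shorter proof of Theorem~\ref{t:spectrum}, by reducing it to a classical fact about a single linear form. For a function $F\colon\Z^d\to\R$ put
\[
w(F)=\sup\bigl\{v\in\R:\ |F(z)|\le|z|^{-v}\text{ for infinitely many }z\in\Z^d\setminus\{0\}\bigr\}.
\]
For a linear form $L$ this is the usual Diophantine exponent, and $w(L)\ge d-1$ by Dirichlet's theorem. Linearly independent forms $L_1,\dots,L_d$ define the lattice
\[
\Lambda(L_1,\dots,L_d)=\bigl\{(L_1(z),\dots,L_d(z)):\ z\in\Z^d\bigr\}.
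\]
The point corresponding to $z$ has norm $\asymp|z|$, and constant factors do not affect exponents. Hence
\begin{equation}\label{eq:dictionary}
\omega\bigl(\Lambda(L_1,\dots,L_d)\bigr)=\frac{w(L_1\cdots L_d)}{d}.
\end{equation}
The reduction is the following formula, which to our knowledge is new.

\begin{theorem}\label{t:formula}
Let $L$ be any nonzero linear form. For Lebesgue almost every choice of the coefficients of linear forms $L_1,\dots,L_{d-1}$, the forms $L_1,\dots,L_{d-1},L$ are linearly independent and
\[
\omega\bigl(\Lambda(L_1,\dots,L_{d-1},L)\bigr)=\frac{w(L)-d+1}{d}.
\]
\end{theorem}

We prove Theorem~\ref{t:formula} in Section~\ref{s:formula} and deduce Theorem~\ref{t:spectrum} in Section~\ref{s:spectrum}. No result from the papers above is used. Section~\ref{s:compare} compares the proofs and credits the ideas we borrow.

\section{Proof of Theorem~\ref{t:formula}}\label{s:formula}

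Since $L\ne0$, the determinant of $L_1,\dots,L_{d-1},L$ is a nonzero polynomial in the coefficients of $L_1,\dots,L_{d-1}$, so it is nonzero almost everywhere. Put $P=L_1\cdots L_{d-1}L$. By \eqref{eq:dictionary}, we must show that $w(P)=w(L)-d+1$ almost everywhere.

For every choice of the $L_i$ we have $|P(z)|\ll|z|^{d-1}|L(z)|$, and so $w(P)\ge w(L)-d+1$.

For the reverse inequality we may assume that $w(L)<\infty$. Then $L$ vanishes at no nonzero integer point, since it would vanish at all multiples of that point. Fix $\e>0$ and put $v=w(L)+\e>0$. By the definition of $w(L)$, there is $c>0$ such that
\begin{equation}\label{eq:dioph}
|L(z)|\ge c\,|z|^{-v}\qquad\text{for all }z\in\Z^d\setminus\{0\}.
\end{equation}
Fix $s\in(0,1)$ so close to $1$ that $d(1-s)<\e s$. Implied constants below depend only on $d,c,v,\e,s$.

\medskip\noindent
\emph{Step 1: the values of $L$ are well spaced.}
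Let $H$ be a positive integer. There are at most $(3H)^d$ integer points $z$ with $|z|\le H$. By \eqref{eq:dioph} applied to their differences, the values of $L$ at these points are at least $\delta=c(2H)^{-v}$ apart. One of the values is $L(0)=0$. So the $k$-th smallest positive value is at least $k\delta$, and the negative values are symmetric to the positive ones. Therefore
\begin{equation}\label{eq:spacing}
\sum_{0<|z|\le H}|L(z)|^{-s}\ \le\ 2\sum_{k=1}^{(3H)^d}(k\delta)^{-s}\ \ll\ H^{vs+d(1-s)}.
\end{equation}

\noindent
\emph{Step 2: averaging over one form.}
If $Q$ is a translate of $[0,1]^d$ and $z\ne0$, then
\begin{equation}\label{eq:average}
\int_Q|a_1z_1+\dots+a_dz_d|^{-s}\,da\ \ll\ |z|^{-s}.
\end{equation}
Indeed, choose $j$ with $|z_j|=|z|$ and integrate first in $a_j$. The integrand is $|z|^{-s}|a_j-b|^{-s}$ with $b$ independent of $a_j$. The integral of $|t|^{-s}$ over any interval of length $1$ is at most $1+\int_{-1}^1|t|^{-s}\,dt=1+2/(1-s)$, and \eqref{eq:average} follows.

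\medskip\noindent
\emph{Step 3: a convergent series.}
Let the coefficient vector of $L_i$ range over a translate $Q_i$ of $[0,1]^d$. On the cube $\mathcal Q=Q_1\times\dots\times Q_{d-1}$ consider the function
\[
S=\sum_{z\in\Z^d\setminus\{0\}}\Bigl(|z|^{v+\e-d+1}\,|P(z)|\Bigr)^{-s}\in[0,+\infty],
\]
where $0^{-s}=+\infty$. The terms are nonnegative, so we may integrate term by term. Apply \eqref{eq:average} to each of $L_1,\dots,L_{d-1}$, and then apply \eqref{eq:spacing} to each range $H/2<|z|\le H$ with $H=1,2,4,\dots$. This gives
\[
\int_{\mathcal Q}S\ \ll\ \sum_{z\ne0}|z|^{-(v+\e)s}\,|L(z)|^{-s}
\ \ll\ \sum_{H=1,2,4,\dots}H^{d(1-s)-\e s}\ <\ \infty .
\]
Thus $S$ is finite almost everywhere on $\mathcal Q$. Wherever $S$ is finite, only finitely many of its terms are $\ge1$. In other words, $|P(z)|\le|z|^{-(v+\e-d+1)}$ has only finitely many solutions, and so
\[
w(P)\le v+\e-d+1=w(L)-d+1+2\e .
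\]
Countably many cubes $\mathcal Q$ cover the space of coefficients. Taking $\e=1,\frac12,\frac13,\dots$ completes the proof. \qed

\section{Proof of Theorem~\ref{t:spectrum}}\label{s:spectrum}

It remains to find one linear form with a prescribed exponent. This is classical; existence theorems of this kind go back to Jarn\'{\i}k (see, for example, \cite{J}). We include a proof to keep the paper self-contained.

\begin{lemma}\label{l:form}
For every $\lambda\in[d-1,+\infty]$ there is a nonzero linear form $L$ with $w(L)=\lambda$.
\end{lemma}

\begin{proof}
For $\lambda=+\infty$ take $L(z)=z_1$. Let $\lambda$ be finite, and let $\|\cdot\|$ denote the distance to the nearest integer. We use two textbook facts \cite[Chapter~I]{Sch} about the convergents $p_n/q_n$, $n\ge1$, of an irrational number $\theta=[0;a_1,a_2,\dots]$:
\[
\frac1{2q_{n+1}}<|q_n\theta-p_n|<\frac1{q_{n+1}},\qquad\qquad
\|q\theta\|\ge|q_n\theta-p_n|\quad\text{for }1\le q<q_{n+1}.
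\]
Starting from $q_0=1$, define $\theta$ recursively by $a_{n+1}=\lceil q_n^{\lambda-1}\rceil$. Then $q_1=1$, and $q_{n+1}=a_{n+1}q_n+q_{n-1}$ lies between $q_n^\lambda$ and $3q_n^\lambda$. Every integer $q\ge1$ lies in some interval $[q_n,q_{n+1})$, so
\begin{equation}\label{eq:theta}
|q_n\theta-p_n|<q_n^{-\lambda}\quad\text{for all }n\ge1,\qquad\quad
\|q\theta\|\ge\tfrac16\,q^{-\lambda}\quad\text{for all }q\ge1 .
\end{equation}
For $\alpha=(\alpha_3,\dots,\alpha_d)\in[0,1]^{d-2}$ put
\[
L(z)=z_1+\theta z_2+\alpha_3z_3+\dots+\alpha_dz_d
\]
(if $d=2$, there is no $\alpha$ to choose). The points $(-p_n,q_n,0,\dots,0)$ show that $w(L)\ge\lambda$.

Now fix $v>\lambda$, and consider the following inequality in $y=(z_2,\dots,z_d)\in\Z^{d-1}\setminus\{0\}$:
\begin{equation}\label{eq:y}
\|\theta z_2+\alpha_3z_3+\dots+\alpha_dz_d\|\le|y|^{-v}.
\end{equation}
By \eqref{eq:theta}, it has only finitely many solutions with $z_3=\dots=z_d=0$. If $z_j\ne0$ for some $j\ge3$, then $\alpha_jz_j$ is uniformly distributed modulo $1$ as $\alpha_j$ runs over $[0,1]$, so \eqref{eq:y} holds on a set of $\alpha$ of measure at most $2|y|^{-v}$. These measures have a finite sum, because $v>d-1$. By the Borel--Cantelli lemma, \eqref{eq:y} has only finitely many solutions for almost every $\alpha$.

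If $|L(z)|\le|z|^{-v}$, then $y$ is zero or satisfies \eqref{eq:y}, and each $y$ allows at most three values of $z_1$. Hence $w(L)\le v$ for almost every $\alpha$. Letting $v$ decrease to $\lambda$ along a sequence, we get $w(L)=\lambda$ for almost every $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:spectrum}]
Let $\gamma\in[0,+\infty]$. Lemma~\ref{l:form} gives a form $L$ with $w(L)=d-1+d\gamma$. Theorem~\ref{t:formula} then gives a lattice of exponent $\gamma$, which we rescale to have covolume $1$.
\end{proof}

\section{Comparison with the earlier proofs}\label{s:compare}

The plan of completing one special form $L$ by $d-1$ auxiliary forms comes from German \cite{G20}. Away from the multiples of best approximation vectors of $L$, he uses the worst-case bound $|L_1(z)\cdots L_{d-1}(z)|\gg|z|^{-1}$, which is smaller than the typical size by a factor $|z|^d$. To absorb this loss he constructs, in eight lemmas, a form whose best approximation vectors have only two pairs of asymptotic directions and are much better than all other primitive vectors. The same loss causes the threshold in \eqref{eq:german}. By Theorem~\ref{t:formula}, no such construction is needed: every form with the right exponent works.

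The idea of using a metric argument for this problem is Moshchevitin's \cite{M}. His proof and the one in \cite{G26} place a rank-two lattice in a generic plane and add $d-2$ random basis vectors. They first analyse the product of the coordinates on that plane, which takes one metric argument. For the points off the plane, they cover the region where the product is small by boxes, estimate the probability that a given lattice point falls in a given box, and count the points that can do so.

Here the step from two to $d$ variables is taken for a single linear form, in Lemma~\ref{l:form}, where it is routine. The product is then handled by one series, which treats all lattice points alike. The integral of each term factors over the forms, so there is no covering by boxes and no separate analysis of the product on a sublattice. The only count needed is the spacing bound \eqref{eq:spacing}.

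Both tools in Section~\ref{s:formula} are standard. Step~1 is the gap principle used to bound sums of reciprocals of fractional parts; see \cite{BHV,LV} for such sums and their role in multiplicative approximation. Taking a power $s<1$ to make a small denominator integrable is familiar, for instance, from the fractional moment method of Aizenman and Molchanov \cite{AM}.

The earlier papers also contain further results, which we do not reprove. These are the existence of the special forms in \cite{G20}, lattices with an approximation function prescribed up to a factor $1\pm\e$ in \cite{M}, and the spectrum of the weak uniform exponent in \cite{G26}.

\end{document}
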